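# On extremal orthogonality measures for dual big $q$-Jacobi polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atakishiyev and Klimyk found an orthogonality measure for the dual big $q$-Jacobi polynomials and showed that it is not extremal. We find all extremal measures for these polynomials, in the whole range of parameters where they are orthogonal with respect to a positive measure. The mass points are the zeros of a linear combination of two ${}_2\phi_2$ series, and the $k$-th of them is given, for large $k$, by a convergent Laurent series in $q^k$. We then determine when this series is an algebraic function. This happens for exactly four one-parameter families of measures, which we write down. The same four families exhaust the extremal measures supported on finitely many $q$-quadratic lattices.

**Key words.** Dual big $q$-Jacobi polynomials, continuous dual $q^{-1}$-Hahn polynomials, indeterminate moment problem, extremal measures, $q$-quadratic lattices

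**AMS subject classification.** 33D45, 44A60, 39A13, 47B36

## 1. Introduction

Polynomials that correspond to an indeterminate moment problem have infinitely many orthogonality measures. A measure is called *extremal* (or N-extremal) if the polynomials are complete in its $L^2$ space. The extremal measures form a one-parameter family, and they are the spectral measures of the selfadjoint extensions of the associated Jacobi matrix [3, 4]. They are seldom known explicitly. Ismail and Masson [5] found all of them for the $q^{-1}$-Hermite polynomials. They have been described through zeros of entire functions for the Al-Salam–Chihara polynomials with base greater than 1 [6], and for the $q$-Laguerre and Stieltjes–Wigert polynomials (see [7]).

Atakishiyev and Klimyk [1] studied the dual big $q$-Jacobi polynomials
$$
D_n(\mu(m);a,b,c|q)={}_3\phi_2\left(q^{-m},abq^{m+1},q^{-n};\ aq,abq/c;\ q,aq^{n+1}/c\right),\qquad \mu(m)=q^{-m}+abq^{m+1},
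$$
which are also known as continuous dual $q^{-1}$-Hahn polynomials. For $0<a,b<q^{-1}$ and $c<0$ they obtained an orthogonality measure on the points $\mu(m)$, $m\ge0$, and proved that it is not extremal. The extremal measures were left undetermined.

Other non-extremal measures are due to Koelink and Stokman [8], and further orthogonality relations, in general with signed weights, appear in [9, 10]. The result closest to ours is in [2], where two extremal measures are found in the case $a=b=-c$. Two subcases were reconsidered in [11], to which we return in section 8. To our knowledge, the extremal measures have not been described for general $a,b,c$, and it has not been decided which of them admit a closed form.

This paper answers both questions. In section 3 we find all extremal measures. In section 4 we show that their mass points $x_0<x_1<\cdots$ are, for large $k$, the values at $q^k$ of a convergent Laurent series. Expansions of this kind for the zeros of Ramanujan's entire function and of related series go back to Andrews [12], Hayman [13] and Huber [14].

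Our main result, proved in sections 5–7, is a classification. Suppose that a nonzero polynomial in two variables vanishes at infinitely many of the pairs $(q^k,x_k)$. Then the measure is one of the two found in [2], or it belongs to one of two further explicit families. In particular, no other extremal measure is supported on a finite union of $q$-quadratic lattices. The proof uses the $q$-difference operator of the polynomials and the Ax–Schanuel theorem [15, 16].

The number $q$ is fixed, $0<q<1$. Our notation for $q$-series is that of [17].

## 2. Symmetric form of dual big $q$-Jacobi polynomials

Let $u,v,w$ be complex numbers and let $\sigma=uvw$. We denote by $e_1,\dots,e_4$ the elementary symmetric functions of the four numbers $q,u,v,w$. For $(v,w;q)_\infty\ne0$ put
$$
P_n(x)=\sum_{k=0}^n\frac{(q^{-n};q)_k\,q^{nk}}{(q,v,w;q)_k}\,\varphi_k(x),\qquad 
\varphi_k(x)=\prod_{i=0}^{k-1}(u+q^ix+q^{2i}vw). \tag{2.1}
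$$
If
$$
u=aq/c,\qquad v=abq/c,\qquad w=aq, \tag{2.2}
$$
then $P_n(-u\mu(m))=D_n(\mu(m);a,b,c|q)$. The form (2.1) also contains the $q$-Meixner ($v=0$), $q$-Laguerre ($u=v=0$) and Stieltjes–Wigert ($u=v=w=0$) polynomials.

We write $x=\xi+\sigma/\xi$ and regard functions of $x$ also as functions of $\xi$. Take the Askey–Wilson ${}_4\phi_3$ with parameters $A,B,C,D$, where $BC=u$, $AC=v$, $AB=w$ and $e^{i\theta}=-\xi/ABC$. It tends to $P_n(x)$ as $D\to\infty$. In this limit its recurrence relation ([18], section 14.1) becomes
$$
-\varphi_1(x)P_n=A_n(P_{n+1}-P_n)+C_n(P_{n-1}-P_n), \tag{2.3}
$$
$$
A_n=q^{-2n}(1-vq^n)(1-wq^n),\qquad C_n=q^{1-2n}(1-q^n)(1-uq^{n-1}).
$$
Its $q$-difference equation becomes
$$
LP_n=q^nP_n,\qquad L=S+M,\qquad (Sf)(\xi)=\alpha(\xi)f(q\xi)+\beta(\xi)f(\xi/q), \tag{2.4}
$$
where
$$
\alpha(\xi)=\frac{q\xi(\xi+u)(\xi+v)(\xi+w)}{(\xi^2-\sigma)(q\xi^2-\sigma)},\qquad
\beta(\xi)=\frac{q(\xi+uv)(\xi+uw)(\xi+vw)}{(\xi^2-\sigma)(\xi^2-q\sigma)},
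$$
and $M$ is multiplication by the function
$$
M(\xi)=1-\alpha(\xi)-\beta(\xi)=-\frac{e_1x+(1+q^{-1})e_3}{x^2-(1+q^{-1})^2e_4}. \tag{2.5}
$$
These identities are rational in the parameters, so they also hold when $\sigma=0$.

For $p_n=(v,w;q)_nP_n$, relation (2.3) reads
$$
-xp_n=q^{-2n}p_{n+1}+\big(e_1q^{-n}-(1+q)q^{-2n}\big)p_n+q^{1-2n}(1-q^n)(1-uq^{n-1})(1-vq^{n-1})(1-wq^{n-1})p_{n-1}.
$$
Hence $p_n$ is symmetric in $u,v,w$. By Favard's theorem, the $p_n$ are orthogonal with respect to a positive measure on $\mathbb R$ with infinite support exactly when the cubic $(1-uT)(1-vT)(1-wT)$ has real coefficients and is positive at $T=q^n$ for all $n\ge0$. We call such parameters *admissible*. They include the whole range considered in [1].

One of three admissible parameters is real and less than 1. If we label it $u$, then $A_n>0$ and $C_{n+1}>0$ for $n\ge 0$, and every orthogonality measure $\nu$ of total mass 1 satisfies
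$$
\int P_nP_{n'}\,d\nu=\frac{\delta_{nn'}}{\pi_n},\qquad \pi_n=\frac{q^n(v,w;q)_n}{(q,u;q)_n}. \tag{2.6}
$$

## 3. Extremal orthogonality measures

We introduce two functions, entire in $x,u,v,w$:
$$
F(x)=\sum_{k=0}^\infty(-1)^kq^{k(k-1)/2}(q^{k+1},vq^k,wq^k;q)_\infty\,\varphi_k(x),
$$
$$
G(x)=\sum_{k=0}^\infty(-1)^kq^{k(k-1)/2}\Big(q^{-k}+\frac uq\Big)(q^{k+1},vq^k,wq^k;q)_\infty\,\varphi_k(x). \tag{3.1}
$$
With $\kappa=(q,v,w;q)_\infty$ one has $F=\kappa\,{}_2\phi_2(-\xi/u,-vw/\xi;v,w;q,u)$, and $G-uF/q$ is the same expression with argument $u/q$. Put
$$
E_\tau=G-\tau F\quad(\tau\ne\infty),\qquad E_\infty=F,\qquad W=F'G-FG',\qquad Z=q^{-1}(q;q)_\infty^3(u,v,w;q)_\infty ,
$$
where the prime denotes $d/dx$.

We first derive some identities. It suffices to do so for $\kappa\ne0$, since those that involve only $F$ and $G$ extend to all parameters by continuity. The superscript $\sharp$ will mean that $(u,v,w)$ is replaced by $(u,qv,qw)$.

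Since $\varphi_k(x)=\varphi_1(x)\varphi^\sharp_{k-1}(qx)$, a shift of the summation index in (2.1) and (3.1) gives
$$
P_{n+1}(x)-P_n(x)=-\frac{q^n\varphi_1(x)}{(1-v)(1-w)}P_n^\sharp(qx), \tag{3.2}
$$
$$
E_{1+u/q}(x)=-q^{-1}\varphi_1(x)F^\sharp(qx). \tag{3.3}
$$
The number $(q^{-n};q)_kq^{nk}=\prod_{i<k}(q^n-q^i)$ is at most $q^{k(k-1)/2}$ in modulus, and it tends to $(-1)^kq^{k(k-1)/2}$ as $n\to\infty$. By dominated convergence and (3.2), (3.3),
$$
\kappa P_n\to F,\qquad \kappa q^{-n-1}(P_{n+1}-P_n)\to E_{1+u/q}, \tag{3.4}
$$
locally uniformly in $x$.

These limits have three consequences. First, they give $(q;q)_\infty p_n\to F$ and $(q;q)_\infty q^{-n-1}(p_{n+1}-p_n)\to G-e_1F/q$. Thus *$F$ and $G$ are symmetric in $u,v,w$*.

Second, passing to the limit in (2.4) we obtain
$$
LF=0,\qquad LG=(1-q^{-1})F,\qquad\text{and therefore}\qquad L^2E_\tau=0 . \tag{3.5}
$$

Third, inserting (3.2) into (2.3) we get
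$$
(1-v)(1-w)P_n(x)=q^{-n}\big[(1-vq^n)(1-wq^n)P_n^\sharp(qx)-(1-q^n)(1-uq^{n-1})P^\sharp_{n-1}(qx)\big].
$$
After multiplication by $\kappa^\sharp$, the right side tends to the value of $E^\sharp_{1+u/q}+(1+u/q-v-w)F^\sharp$ at $qx$. Hence
$$
F(x)=E^\sharp_{v+w}(qx). \tag{3.6}
$$

The Wronskian $W$ does not change when $G$ is replaced by $E_\tau$ with finite $\tau$. Therefore (3.3) and (3.6) imply
$$
W(x)=\varphi_1(x)W^\sharp(qx)+q^{-1}F(x)F^\sharp(qx),\qquad\text{while}\qquad Z=(1-v)(1-w)Z^\sharp . \tag{3.7}
$$

Now let the parameters be admissible, with $u<1$. Since $\pi_n=O(q^n)$, the series $K(x,y)=\sum_n\pi_nP_n(x)P_n(y)$ converges absolutely for all complex $x,y$. The moment problem is therefore indeterminate. The Christoffel–Darboux formula for (2.3) is
$$
(x-y)\sum_{i=0}^n\pi_iP_i(x)P_i(y)=\pi_nA_n\big[P_n(x)(P_{n+1}-P_n)(y)-(P_{n+1}-P_n)(x)P_n(y)\big].
$$
Here $\pi_nA_n=q^{-n}(v,w;q)_{n+1}/(q,u;q)_n$, so (3.4) yields
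$$
K(x,y)=\frac{F(x)G(y)-G(x)F(y)}{Z\,(x-y)},\qquad K(x,x)=\frac{W(x)}Z . \tag{3.8}
$$
The functions $F$ and $G$ are real on $\mathbb R$, and $K(x,\bar x)>0$ for all complex $x$. It follows that for $\tau\in\mathbb R\cup\{\infty\}$ the zeros of $E_\tau$ are real and simple, and that $F$ and $G$ have no common zero.

We use the following classical description ([3], chapter 3; [4]). In the indeterminate case the extremal measures are discrete, and each real $y$ is a mass point of exactly one of them. The other mass points of that measure are the zeros of $K(\cdot,y)$, and the mass at any mass point $x$ is $1/K(x,x)$.

By (3.8), the support of this measure is the zero set of $E_\tau$ with $\tau=G(y)/F(y)$. Every $\tau$ occurs. Indeed, $W>0$ on $\mathbb R$, so $G/F$ moves strictly monotonically around the circle $\mathbb R\cup\{\infty\}$, and it makes a full turn between two consecutive mass points of an extremal measure. We have proved:

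**Theorem 1.** *For all admissible parameters, the extremal measures for the polynomials (2.1) are exactly the pairwise distinct measures*
$$
\nu_\tau=\sum_{x:\ E_\tau(x)=0}\frac{Z}{F'(x)G(x)-F(x)G'(x)}\,\delta_x,\qquad \tau\in\mathbb R\cup\{\infty\}. \tag{3.9}
$$

## 4. Mass points of extremal measures

Let
$$
\Theta(\xi)=\sum_{k\in\mathbb Z}(-1)^kq^{k(k-1)}\xi^k=(q^2,\xi,q^2/\xi;q^2)_\infty,\qquad \Theta_j(\xi)=\Theta(q^j\xi).
$$
Then $\Theta_{j+2}=-\Theta_j/(q^j\xi)$, and for integer $k$
$$
\Theta(q^{-2k}z)=(-z)^kq^{-k(k+1)}\Theta(z). \tag{4.1}
$$
Let $\mathcal M$ be the field of germs of meromorphic functions at $\xi=\infty$. The zeros of $\Theta_0/\Theta_1$ accumulate at $\infty$, so $\Theta_0$ and $\Theta_1$ are linearly independent over $\mathcal M$.

In the Appendix we prove that, for all $u,v,w$ and large $|\xi|$,
$$
F=f_0\Theta_0+f_1\Theta_1,\qquad f_0(\infty)=1,\qquad f_1(\infty)=-\frac{e_1}{1-q}, \tag{4.2}
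$$
with $f_0,f_1$ holomorphic at $\infty$. Apply this also to $F^\sharp(qx)$, whose variable is $q\xi$. Then (3.3) gives
$$
G=\Big(1+\frac uq\Big)F+\frac{\varphi_1(x)}{\xi}\Big[f_0^\sharp(q\xi)\Theta_{-1}+q^{-1}f_1^\sharp(q\xi)\Theta_0\Big].
$$
Since $\Theta_1=-q\Theta_{-1}/\xi$, the coefficient of $\Theta_{-1}$ in $G$ tends to 1 as $\xi\to\infty$. The coefficient of $\Theta_0$ tends to
$$
1+\frac uq-\frac{q+u+qv+qw}{q(1-q)}=-\frac{e_1}{1-q}.
$$
Consequently,
$$
E_\tau=h_0\Theta_j+h_1\Theta_{j+1},\qquad h_0(\infty)=1,\qquad h_1(\infty)=-\gamma, \tag{4.3}
$$
where $h_0,h_1$ are holomorphic at $\infty$ and
$$
j=0,\ \ \gamma=\frac{e_1}{1-q}\quad\text{if }\tau=\infty;\qquad\quad j=-1,\ \ \gamma=\frac{e_1}{1-q}+\tau\quad\text{if }\tau\in\mathbb R .
$$

Put $H=h_1/h_0$, $t=q^k$ and $\xi=q^{-j}z/t^2$. By (4.1), for large $k$ and $q\le|z|\le q^{-1}$ the equation $E_\tau=0$ is equivalent to
$$
\Theta(z)+t\,\Theta(qz)\,H(q^{-j}z/t^2)=0. \tag{4.4}
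$$
The left side is holomorphic near $(z,t)=(1,0)$. Moreover,
$$
\Theta(1)=0,\qquad \Theta'(1)=-(q^2;q^2)_\infty^3,\qquad \Theta(q)=(q^2;q^2)_\infty(q;q^2)^2_\infty .
$$
By the implicit function theorem, (4.4) has a solution holomorphic at $t=0$,
$$
z(t)=1-\gamma\,\frac{(q;q^2)^2_\infty}{(q^2;q^2)^2_\infty}\,t+O(t^2). \tag{4.5}
$$

It remains to number the zeros. On the circles $|\xi|=q^{-j-2k-1}$ the ratio $E_\tau/\Theta_j$ tends uniformly to 1 as $k\to\infty$, and $\Theta_j$ has winding number $k+1$. The image of such a circle in the $x$-plane is an ellipse, so for large $k$ this ellipse encloses exactly $k+1$ zeros of $E_\tau$. Exactly one of them lies outside the preceding ellipse, and it is the positive zero given by $z(q^k)$. This gives:

**Theorem 2.** *The mass points of $\nu_\tau$ form a sequence $x_0<x_1<\cdots$, and for all sufficiently large $k$*
$$
x_k=q^{-2k-j}z(q^k)+\frac{\sigma q^{2k+j}}{z(q^k)}, \tag{4.6}
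$$
*where $z(t)$ is the convergent power series (4.5). In particular, $x_{k+1}/x_k\to q^{-2}$.*

The ratio of consecutive points $\mu(m)$ tends to $q^{-1}$. Theorem 2 thus contains the statement of [1] that the measure found there is not extremal.

## 5. Extremal measures on $q$-quadratic lattices

By a *lattice* we mean a set $\{Ap^{-m}+B+Cp^m:\ m\in\mathbb Z\}$ with real $A,B,C$ and an arbitrary base $0<p<1$. In this section we exhibit extremal measures supported on lattices. Braces around the parameters denote multisets. For $m\ge0$ put
$$
y_m(s)=q^{1-m}+s^2q^m,\qquad
\rho_m(s)=\frac{(1-s^2q^{2m-1})(s^2;q)_{m-1}\,q^{m(m-1)/2}}{(q;q)_m\,(-q;q)_\infty\,(qs^2;q^2)_\infty},
$$
where $(s^2;q)_{-1}=1/(1-s^2/q)$.

Let $(u,v,w)=(-q,s,-s)$. The $q$-analogue of Gauss's second sum, formula (II.11) in [17], evaluates $F$, and then (3.3) evaluates $G=E_0$:
$$
F=(q^2,\xi,qs^2/\xi;q^2)_\infty,\qquad G=(q^2,\xi/q,s^2/\xi;q^2)_\infty . \tag{5.1}
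$$
The zeros of $F$ are the points $y_{2k+1}(s)$, and those of $G$ are the points $y_{2k}(s)$. At $\xi=q^{-2k}$ we find
$$
W=F'G=\frac{(q^2;q^2)^2_\infty(q;q)_\infty(q;q)_{2k+1}(s^2q^{2k};q)_\infty}{q^{2k^2+k+1}(1-s^2q^{4k+1})}=\frac Z{\rho_{2k+1}(s)} . \tag{5.2}
$$
For $k\ge1$ one has $qy_{2k}(s)=y_{2k-1}(qs)$. So (3.7) and (5.2) show that the mass at $y_{2k}(s)$ is
$$
\frac{(1-s^2)\,\rho_{2k-1}(qs)}{y_{2k}(s)-q-s^2}=\rho_{2k}(s).
$$
At $y_0(s)$ only the second term in (3.7) survives, and it gives the mass $\rho_0(s)$.

Next apply (3.6) with $(u,v,w)=(s,-q,-s)$. For the parameters $(s,-q^2,-qs)$, it shows that $E_{-q-s}$ vanishes exactly at the points $qy_{2k+1}(s)$. By (3.7) the masses there are
$$
\rho_{2k+1}(s)\,\frac{y_{2k+1}(s)+(1+q)s}{(1+q)(1+s)}.
$$

Finally apply (3.3) with $(u,v,w)=(-qs,-1,s)$. Here $F^\sharp$ is the product (5.1) with $s$ replaced by $qs$. Hence $E_{1-s}$ vanishes exactly at $x_*=(1+q)s$ and at the points $x=q^{-1}y_{2k+1}(qs)$. By (3.7) the mass at the latter is $2(1-s)\rho_{2k+1}(qs)/(x-x_*)$. At $x_*$ we have
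$$
W=q^{-1}F(x_*)F^\sharp(qx_*)=q^{-1}(q,-1,s;q)_\infty(q^2;q^2)_\infty(qs;q)_\infty .
$$

After factoring the linear terms we obtain the following list. In each case the range of $s$ is precisely the admissible one.

**Theorem 3.** *The following measures are extremal; all sums are over $k\ge0$.*

**(A)** *For $\{u,v,w\}=\{-q,s,-s\}$ with $s^2$ real and $s^2<1$,*
$$
\nu_\infty=\sum\rho_{2k+1}(s)\,\delta_{y_{2k+1}(s)},\qquad \nu_0=\sum\rho_{2k}(s)\,\delta_{y_{2k}(s)} .
$$

**(B)** *For $\{u,v,w\}=\{-q^2,s,-qs\}$ with $-q^{-1}<s<1$,*
$$
\nu_{-q-s}=\sum\frac{(1+sq^{2k})(1+sq^{2k+1})}{q^{2k}(1+q)(1+s)}\,\rho_{2k+1}(s)\,\delta_{qy_{2k+1}(s)} .
$$
*At $s=-1$ and $s=-q^{-1/2}$ the masses are defined by continuity.*

**(C)** *For $\{u,v,w\}=\{-1,s,-qs\}$ with $-q^{-1}<s<1$,*
$$
\nu_{1-s}=\frac{(q,-qs;q)_\infty}{(-q,qs;q)_\infty}\,\delta_{(1+q)s}
+\sum\frac{2(1-s)q^{2k+1}\rho_{2k+1}(qs)}{(1-sq^{2k+1})(1-sq^{2k+2})}\,\delta_{y_{2k+1}(qs)/q}.
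$$

The two measures in (A) are those of [2]. Up to a change of scale, (B) and (C) arise from the first of them by multiplication or division by a linear factor, with one point added in (C). For the general effect of such factors on extremal measures, see Berg and Thill [19] and Berg and Szwarc [20].

## 6. Algebraic sequences of mass points

We say that $\nu_\tau$ is *algebraic* if there is a nonzero polynomial $R$ with complex coefficients such that $R(q^k,x_k)=0$ for infinitely many $k$.

Let us first check that *an extremal measure supported on a finite union of lattices is algebraic*. All large $x_k$ then lie on finitely many branches $Ap^{-m}+B+Cp^m$ with $A>0$ and $m\to+\infty$. By the pigeonhole principle there are a branch and an integer $d\ge1$ such that $x_k$ and $x_{k+d}$ lie on this branch for infinitely many $k$. By Theorem 2, $q^{-2d}$ is a limit of integer powers of $p$, and so it is itself such a power.

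The numbers $Ap^{-m}q^{2k+j}$ therefore belong to a discrete subset of $(0,\infty)$. They tend to 1 along the mass points on the branch, so they are eventually equal to 1. Hence $x_k=q^{-2k-j}+B+ACq^{2k+j}$ for infinitely many $k$, as required.

To analyze algebraic measures we need the Ax–Schanuel theorem for semiabelian varieties ([15]; [16], Theorem 3.8), in the following special case.

> *Let $\wp$ be a Weierstrass elliptic function, and let $Y_1,\dots,Y_n$ be germs of holomorphic functions of one variable, linearly independent over $\mathbb C$ modulo constants. Then the field generated by all $Y_i$, $e^{Y_i}$, $\wp(Y_i)$ has transcendence degree at least $2n+1$ over $\mathbb C$.*

This is the case of the group $(\mathbb C^*)^n\times\mathcal E^n$, with $\mathcal E$ the elliptic curve of $\wp$, and of the point $(Y,Y)$ of its Lie algebra. A connected algebraic subgroup is a product of subgroups of the two factors. So the linear independence keeps $(Y,Y)$ out of every constant translate of the Lie algebra of a proper subgroup, which is the hypothesis of the theorem.

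Let $\nu_\tau$ be algebraic. By (4.6), the function $R\big(t,\,q^{-j}t^{-2}z(t)+\sigma q^jt^2/z(t)\big)$ is meromorphic at $t=0$, and its zeros accumulate there. It therefore vanishes identically, and $z(t)$ is an algebraic function. We claim that $z(t)\equiv1$. Suppose that this is false.

Take $\eta=t\,z(t)^{-1/2}$ as a local coordinate, so that $\xi=q^{-j}\eta^{-2}$, and put $Y(\eta)=\log z$ with $Y(0)=0$. The function $e^Y$ is algebraic in $\eta$ and is not constant. Hence $Y$ is not a polynomial, and it has infinitely many nonzero Taylor coefficients. Put
$$
Y_i(\eta)=Y(q^{i/2}\eta),\qquad i=1,\dots,9 .
$$
If $\sum_i c_iY_i$ is constant, then $\sum_ic_iq^{in/2}=0$ for infinitely many $n$, and so all $c_i$ vanish. Thus the $Y_i$ are linearly independent modulo constants.

The function
$$
\Phi(Y)=\frac{\Theta(e^Y)^2}{e^Y\,\Theta(qe^Y)^2}
$$
is nonconstant and elliptic, with periods $2\pi i$ and $2\log q$. Let $\wp$ have the same periods. Squaring (4.4) gives $\Phi(Y(\eta))=\eta^2H(\xi)^2$. It follows that $\wp(Y_i)$ is algebraic over $\mathbb C(\eta,H(q^{-i}\xi))$.

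By (3.5), $E_\tau$ satisfies a linear $q$-difference equation of order 4 with rational coefficients. Its extreme coefficients $\alpha(\xi)\alpha(q\xi)$ and $\beta(\xi)\beta(\xi/q)$ are nonzero. So the shifts $E_\tau(q^m\xi)$, $m\in\mathbb Z$, span a space of dimension at most 4 over $\mathbb C(\xi)$. Their coefficients with respect to $\Theta_0$ and $\Theta_1$ then span a $\mathbb C(\xi)$-subspace of $\mathcal M$ of dimension at most 8. Up to monomial factors, these coefficients are the functions $h_0(q^m\xi)$ and $h_1(q^m\xi)$.

Thus all $Y_i$, $e^{Y_i}$ and $\wp(Y_i)$ are algebraic over a field generated by $\eta$, the nine functions $Y_i$, and at most eight further functions. The transcendence degree is at most 18, whereas the Ax–Schanuel theorem requires at least 19. This contradiction shows that $z(t)\equiv1$.

Since $\Theta(1)=0$ and $\Theta(q)\ne0$, equation (4.4) now gives $H\equiv0$. In other words, *if $\nu_\tau$ is algebraic, then*
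$$
E_\tau\in\mathcal M\,\Theta_j\qquad\text{and}\qquad\gamma=0. \tag{6.1}
$$

## 7. Classification of algebraic extremal measures

We now find the parameters for which (6.1) can hold. The operator $S$ interchanges the spaces $\mathcal M\Theta_0$ and $\mathcal M\Theta_1$, while $M$ preserves each of them.

If $\tau=\infty$, the equation $(S+M)F=0$ splits into $SF=0$ and $MF=0$. Hence $M\equiv0$. By (2.5), $M\equiv 0$ means that $e_1=e_3=0$, that is, the polynomial with roots $q,u,v,w$ is even. This is case (A).

If $\tau$ is finite, then $\gamma=0$ gives
$$
\tau=-\frac{e_1}{1-q}. \tag{7.1}
$$
For $M\equiv0$ we are again in case (A), now with $\tau=0$. So assume that $M\not\equiv0$, and write $E=E_\tau$. The equation $L^2E=0$ splits into
$$
(SM+MS)E=0,\qquad (S^2+M^2)E=0 . \tag{7.2}
$$
Put $N(\xi)=M(\xi)+M(q\xi)$ and $U(\xi)=\alpha(\xi)\beta(q\xi)$. The leading term of $M$ at infinity shows that $N\not\equiv0$. The first equation in (7.2) is
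$$
\alpha(\xi)N(\xi)E(q\xi)+\beta(\xi)N(\xi/q)E(\xi/q)=0 .
$$
It gives two expressions for $SE$:
$$
(SE)(\xi)=\beta(\xi)E(\xi/q)\Big(1-\frac{N(\xi/q)}{N(\xi)}\Big)=\alpha(\xi)E(q\xi)\Big(1-\frac{N(\xi)}{N(\xi/q)}\Big).
$$
Use the first at $q\xi$ and the second at $\xi/q$. Then the second equation in (7.2), divided by $E(\xi)$, becomes an identity between rational functions:
$$
U(\xi)\Big(1-\frac{N(\xi)}{N(q\xi)}\Big)+U(\xi/q)\Big(1-\frac{N(\xi/q)}{N(\xi/q^2)}\Big)+M(\xi)^2=0 . \tag{7.3}
$$

We expand it in powers of $T=1/(q\xi)$. With $\omega=q+q^{-1}$, the formulas for $\alpha$ and $\beta$ give
$$
U(\xi)=qT\big(1+e_2T+\upsilon T^2+O(T^3)\big),\qquad \upsilon=e_1e_3+(\omega+1)e_4 .
$$
If $e_1=0$, then $e_3\ne0$, and $M$ and $N$ have exact order $T^2$. The coefficient of $T$ in (7.3) is then $q(1-q^2)(1-q^{-1})\ne0$, which is impossible. Hence $e_1\ne0$, and (2.5) gives
$$
M(\xi)^2=q^2T^2\big(e_1^2+2(1+q)e_1e_3T+O(T^2)\big),
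$$
$$
N(\xi)=-(1+q)e_1T\big(1+n_1T+n_2T^2+O(T^3)\big),\qquad n_1=\frac{\omega e_3}{e_1},\quad n_2=(\omega^2-1)e_4 .
$$
Up to $O(T^4)$, the first two terms of (7.3) are therefore
$$
q(1-q)T\,(1+e_2T+\upsilon T^2)\big(1+n_1T+q^{-1}[(1+q)n_2-n_1^2]T^2\big),
$$
$$
-q(1-q)T\,(1+qe_2T+q^2\upsilon T^2)\big(1+qn_1T+q^2[(1+q)n_2-qn_1^2]T^2\big).
$$
Since $(1-q)^2/q=\omega-2$, the coefficients of $T^2$ and $T^3$ in (7.3) yield
$$
e_2+n_1+\frac{e_1^2}{\omega-2}=0,\qquad 
\upsilon+e_2n_1+(\omega+1)n_2-\omega n_1^2+\frac{2e_1e_3}{\omega-2}=0 . \tag{7.4}
$$
Eliminate $e_2$ from the second relation. The terms with $e_1e_3$ cancel, and what remains is $(\omega+1)\omega^2(e_4-e_3^2/e_1^2)=0$.

Define $r$ and $s$ by $r+s=e_1/(1-q)$ and $rs=-e_3/(qe_1)$. These definitions and the two relations just obtained say that
$$
e_1=(1-q)(r+s),\quad e_2=(1+q^2)rs-q(r+s)^2,\quad e_3=-q(1-q)rs(r+s),\quad e_4=q^2r^2s^2 .
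$$
The right sides are the elementary symmetric functions of $r,-qr,s,-qs$. Hence
$$
\{q,u,v,w\}=\{r,-qr,s,-qs\}.
$$
After interchanging $r$ and $s$ if necessary, either $r=q$ or $-qr=q$. The first alternative is case (B) and the second is case (C). In both of them (7.1) gives the value of $\tau$ listed in Theorem 3.

Conversely, each measure of Theorem 3 is supported on a lattice, apart from at most one point. Together with section 6, this proves our main result.

**Theorem 4.** *Let $u,v,w$ be admissible, and let $\nu$ be an extremal measure with mass points $x_0<x_1<\cdots$. The following conditions are equivalent:*

1. *some nonzero polynomial in two variables vanishes at infinitely many of the pairs $(q^k,x_k)$;*
2. *the support of $\nu$ is contained in a finite union of lattices, with arbitrary bases;*
3. *the parameters and the measure $\nu$ are as in (A), (B) or (C) of Theorem 3.*

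*For every other extremal measure, the series $z(t)$ in (4.6) is a transcendental function.*

## 8. Concluding remarks

In the range $0<a,b<q^{-1}$, $c<0$ of [1], only $w$ is positive among the parameters (2.2). Theorem 4 then says that an algebraic extremal measure exists if and only if
$$
\{aq/c,\ abq/c\}=\{-q,\,-aq\}\qquad\text{or}\qquad\{aq/c,\ abq/c\}=\{-q^{1\pm1},\,-aq^{1\pm1}\},
$$
with independent signs. There are two such measures in the first case and one otherwise.

The parameters $u=v=0$, $0\le w<1$ do not occur in Theorem 3. Thus no extremal measure for the $q$-Laguerre or Stieltjes–Wigert polynomials is algebraic. For $u=v=w=0$ the function $F(qx)$ is a multiple of Ramanujan's entire function $\sum_k q^{k^2}(-x)^k/(q;q)_k$, so the series representing its zeros is transcendental.

For $a=b=-c=q^{\pm1/2}$, Groza and Kachuryk [11] derived orthogonality relations from the $q^{-1}$-Hermite polynomials. Up to scale, they are supported on the points $d^{-2}q^{-2m}+d^2q^{2m}$, $m\in\mathbb Z$, where $q\le d<1$. It is asserted in [11] that these are all the extremal measures, and this needs correction. Unless $d=q$ or $d=q^{1/2}$, the support consists of two interlacing sequences, and the ratio of consecutive points does not tend to $q^{-2}$. By Theorem 2 such a measure is not extremal. The extremal measures in these two cases are given by (3.9).

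## Appendix

Here we prove (4.2) for arbitrary complex $u,v,w$. We construct a convergent solution of $Lf=0$ of the required form and then identify it with $F$. The first step is an instance of the classical theory of $q$-difference equations [21].

Put $\psi_{2n}=\xi^{-n}\Theta_0$ and $\psi_{2n+1}=\xi^{-n}\Theta_1$ for $n\in\mathbb Z$. Then
$$
\psi_n(q\xi)=\lambda_n\psi_{n+1}(\xi),\qquad \lambda_n=(-1)^nq^{-\lfloor n/2\rfloor},\qquad \lambda_n\lambda_{n-1}=-q^{1-n},
$$
and therefore
$$
L\psi_n=\lambda_n\big(\alpha-q^{n-1}\xi\beta\big)\psi_{n+1}+\xi M\psi_{n+2}.
$$
The functions $\alpha$, $\xi\beta$ and $\xi M$ are holomorphic at $\infty$, with values $1$, $q$ and $-e_1$. So for $n\ge0$
$$
L\psi_n=\lambda_n(1-q^n)\psi_{n+1}+\sum_{i\ge2}\ell_{n,i}\psi_{n+i},\qquad \ell_{n,2}=-e_1,\qquad|\ell_{n,i}|\le C^i|\lambda_n|,
$$
with $C$ independent of $n$ and $i$. The series $\widetilde F=\sum_{n\ge0}c_n\psi_n$ with $c_0=1$ formally solves $L\widetilde F=0$ if
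$$
\lambda_n(1-q^n)c_n=-\sum_{m=0}^{n-1}\ell_{m,n+1-m}\,c_m,\qquad n\ge1. \tag{A.1}
$$
This gives $c_1=-e_1/(1-q)$. Since $|\lambda_m|\le|\lambda_n|$ for $m<n$, it also gives
$$
|c_n|\le(1-q)^{-1}\sum_{m<n}C^{n+1-m}|c_m| .
$$
By induction, $|c_n|\le C_1^n$ for a sufficiently large $C_1$. Hence $f_0=\sum c_{2n}\xi^{-n}$ and $f_1=\sum c_{2n+1}\xi^{-n}$ converge near $\infty$, and $\widetilde F=f_0\Theta_0+f_1\Theta_1$ is a true solution for large $|\xi|$.

To compare $\widetilde F$ with $F$, introduce the weight
$$
\Omega(\xi)=|\xi|^{1/2}\exp\frac{(\log|\xi|)^2}{4\log q^{-1}},\qquad\text{so that}\qquad \Omega(\xi/q)=q^{-3/4}|\xi|^{1/2}\,\Omega(\xi).
$$
The ratio $|\Theta_0|/\Omega$ is invariant under $\xi\to q^2\xi$, and so it is bounded. It follows that $\Theta_1=O(|\xi|^{-1/2}\Omega)$, and hence $(\widetilde F-\Theta_0)/\Omega\to0$ as $\xi\to\infty$.

Next, we have
$$
\varphi_k=q^{k(k-1)/2}\xi^k\prod_{i=0}^{k-1}(1+uq^{-i}/\xi)(1+vwq^i/\xi).
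$$
Fix $z\ne0$, and put $\xi=q^{-2n}z$ and $k=n+l$ in the series for $F$. Then
$$
\frac{F}{(-z)^nq^{-n(n+1)}}=\sum_{l\ge-n}(-1)^lq^{l(l-1)}z^l\,g_{n,l}, \tag{A.2}
$$
$$
g_{n,l}=(q^{k+1},vq^k,wq^k;q)_\infty\prod_{i=0}^{k-1}(1+uq^{2n-i}/z)(1+vwq^{2n+i}/z).
$$
For fixed $l$ we have $g_{n,l}\to1$ as $n\to\infty$. Since $2n-i>-l$ in the product, we also have
$$
|g_{n,l}|\le C_2\,(-|u/z|q^{-l};q)_\infty
$$
with $C_2$ independent of $n$ and $l$. The right side is bounded for $l\le0$ and is $O(C_3^lq^{-l^2/2})$ for $l>0$.

By dominated convergence, (A.2) tends to $\Theta(z)$. In view of (4.1), this means that $(F-\Theta_0)/\Omega\to0$ along $\xi=q^{-2n}z$. As $z$ is arbitrary, the function $\Delta=|F-\widetilde F|/\Omega$ satisfies
$$
\Delta(q^{-n}\xi)\to0\qquad(n\to\infty) \tag{A.3}
$$
for every $\xi\ne0$.

Finally, $F-\widetilde F$ is annihilated by $L$. We have
$$
\Big|\frac M\alpha\Big|\,\frac{\Omega(\xi)}{\Omega(q\xi)}=O(|\xi|^{-1/2}),\qquad
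\Big|\frac\beta\alpha\Big|\,\frac{\Omega(\xi/q)}{\Omega(q\xi)}=\Big|\frac{\xi\beta}{q\alpha}\Big|=1+O(|\xi|^{-1}).
$$
So for large $|\xi|$ the equation $L(F-\widetilde F)=0$ implies
$$
\max\{\Delta(q\xi),\Delta(\xi)\}\le\big(1+C_4|\xi|^{-1/2}\big)\max\{\Delta(\xi),\Delta(\xi/q)\}.
$$
We iterate this inequality. The product $\prod_{n\ge0}(1+C_4q^{n/2}|\xi|^{-1/2})$ converges, so (A.3) gives $\Delta(\xi)=0$. Thus $F=\widetilde F$, which proves (4.2).

## References

1. N. M. Atakishiyev and A. U. Klimyk, On $q$-orthogonal polynomials, dual to little and big $q$-Jacobi polynomials, arXiv:math/0307250.
2. N. M. Atakishiyev and A. U. Klimyk, On discrete $q$-ultraspherical polynomials and their duals, arXiv:math/0403159.
3. N. I. Akhiezer, *The Classical Moment Problem*, Oliver and Boyd, Edinburgh, 1965.
4. B. Simon, The classical moment problem as a self-adjoint finite difference operator, *Adv. Math.* **137** (1998), 82–203.
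5. M. E. H. Ismail and D. R. Masson, $q$-Hermite polynomials, biorthogonal rational functions, and $q$-beta integrals, *Trans. Amer. Math. Soc.* **346** (1994), 63–116.
6. T. S. Chihara and M. E. H. Ismail, Extremal measures for a system of orthogonal polynomials, *Constr. Approx.* **9** (1993), 111–119.
7. J. S. Christiansen, *Indeterminate Moment Problems within the Askey-scheme*, Ph.D. thesis, University of Copenhagen, 2004.
8. E. Koelink and J. V. Stokman, The big $q$-Jacobi function transform, arXiv:math/9904111.
9. K. Jordaan and M. Kenfack Nangho, Indeterminate moment problem associated with continuous dual $q$-Hahn polynomials, arXiv:2012.04408.
10. M. E. H. Ismail, R. Zhang and K. Zhou, Orthogonal polynomials of Askey–Wilson type, arXiv:2205.05280.
11. V. A. Groza and I. I. Kachuryk, On orthogonality relations for dual discrete $q$-ultraspherical polynomials, *SIGMA* **2** (2006), 034.
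12. G. E. Andrews, Ramanujan's "lost" notebook VIII: the entire Rogers–Ramanujan function, *Adv. Math.* **191** (2005), 393–407.
13. W. K. Hayman, On the zeros of a $q$-Bessel function, *Contemp. Math.* **382** (2005), 205–216.
14. T. Huber, Hadamard products for generalized Rogers–Ramanujan series, *J. Approx. Theory* **151** (2008), 126–154.
15. J. Ax, Some topics in differential algebraic geometry I: analytic subgroups of algebraic groups, *Amer. J. Math.* **94** (1972), 1195–1204.
16. J. Kirby, The theory of the exponential differential equations of semiabelian varieties, *Selecta Math.* **15** (2009), 445–486.
17. G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.
18. R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010.
19. C. Berg and M. Thill, Rotation invariant moment problems, *Acta Math.* **167** (1991), 207–227.
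20. C. Berg and R. Szwarc, Special N-extremal solutions to indeterminate moment problems, arXiv:2603.26302.
21. C. R. Adams, On the linear ordinary $q$-difference equation, *Ann. of Math.* **30** (1929), 195–205.
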